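\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HF}{\mathrm{H}\mathfrak{F}}
\newcommand{\LHF}{\mathrm{LH}\mathfrak{F}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\pd}{pd}

\title{Chromatic duality groups and their Euler characteristics}
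\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuts and Patchkoria proved that Farrell--Tate cohomology with $T(n)$- or $K(n)$-local coefficients vanishes for groups with finite stable $\underline{E}G$. We replace this hypothesis by a necessary and sufficient condition, valid for all discrete groups: each of the two vanishing statements holds exactly when $K(n)$ is a perfect $K(n)[G]$-module. In particular the two are equivalent, which is false for general spaces. In Kropholler's class $\LHF$, vanishing at all heights is equivalent to being of type $FP_\infty$ over $\F$ with bounded $p$-torsion. For every $h$ we find a finitely presented group with vanishing precisely at the heights $n\leq h$. Finally, we define the $E$-theory orbifold Euler characteristic whenever vanishing holds, and prove the centralizer formula for the $\LHF$-groups above.
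\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines which discrete groups satisfy duality with coefficients in the localizations of chromatic homotopy theory. Fix a prime $p$ and a height $n\geq 1$, and let $\mathcal{C}$ be either $\Sp_{T(n)}$ or $\Sp_{K(n)}$, with unit $\one$. A discrete group $G$ has a dualizing complex $\mathbf{D}_{BG}=\one[G]^{hG}\in\Fun(BG,\mathcal{C})$ and a norm map
\[
\mathrm{Nm}_{BG}\colon (X\otimes \mathbf{D}_{BG})_{hG}\to X^{hG},\qquad X\in\Fun(BG,\mathcal{C}),
\]
all formed in $\mathcal{C}$. The construction goes back to Klein \cite{Kle}, and the cofiber is generalized Farrell--Tate cohomology.

For finite groups the norm is an equivalence, by Greenlees--Sadofsky and Hovey--Sadofsky \cite{GS,HS} in the $K(n)$-local case and by Kuhn \cite{Kuh} in the $T(n)$-local case. Heuts and Patchkoria \cite[Theorem 1.5]{HP} extend this to groups with finite stable $\underline{E}G$, and they note that the property is closed under group extensions. For groups with finite $\underline{E}G$ they use the inverse of the norm to define a chromatic Euler characteristic, which they express in terms of centralizers \cite[Theorem 1.1]{HP}. In Part I we find the exact range of validity of their duality theorem. In Part II we extend their Euler characteristic.

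\subsubsection*{Part I: Tate vanishing for arbitrary groups}

Say that $G$ has \emph{finite $K(n)$-dimension} if the augmentation $K(n)[Y]\to K(n)$ has a $K(n)[G]$-linear section for some finite-dimensional free $G$-CW complex $Y$. Say that $G$ is \emph{essentially $K(n)$-acyclic} if every finite $G$-subcomplex of $EG$ includes into another one by a map that is zero on reduced $K(n)$-homology. Here ``finite'' means having finitely many orbits of cells. Finally, $G$ has \emph{bounded $p$-torsion} if its finite $p$-subgroups have bounded order. Our main result has no hypothesis on the group.

\begin{thm}\label{thm:main}
For a discrete group $G$ and $n\geq1$, the following are equivalent.
\begin{itemize}
\item[(1)] The norm map is an equivalence for every $X\in\Fun(BG,\Sp_{T(n)})$.
\item[(2)] The norm map is an equivalence for every $X\in\Fun(BG,\Sp_{K(n)})$.
\item[(3)] The $K(n)$-local norm map is an equivalence for $X=K(n)$ with trivial action.
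\item[(4)] The trivial $K(n)[G]$-module $K(n)$ is perfect.
\item[(5)] $G$ has finite $K(n)$-dimension and is essentially $K(n)$-acyclic.
\end{itemize}
These conditions imply that $G$ is of type $FP_{n+1}$ over $\F$ and has bounded $p$-torsion.
\end{thm}

We call such a group a \emph{duality group at height $n$}. The main implication is (4)$\Rightarrow$(1). Its analogue for general spaces fails for $n\geq 2$, because the telescope conjecture fails (Remark \ref{rem:spaces}). There is also no cell decomposition available to reduce it to finite groups. We deduce it from the Hopkins--Smith vanishing curve in the Adams--Novikov spectral sequence. For finite groups the argument recovers Kuhn's theorem from \cite{GS}, without the Bousfield--Kuhn functor used in \cite{Kuh,CM}.

For groups with a finite-dimensional $\underline{E}G$, and somewhat more generally, the criterion involves only non-equivariant homology.

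\begin{thm}\label{thm:findim}
Suppose there is an $\F$-acyclic $G$-CW complex of finite dimension $d$ with finite stabilizers.
\begin{itemize}
\item[(1)] $G$ is a duality group at height $n$ if and only if it has bounded $p$-torsion and is essentially $K(n)$-acyclic.
\item[(2)] Duality at height $n$ implies duality at the heights $1\leq m\leq n$.
\item[(3)] If $2p^n-1>d$, then duality at height $n$ implies duality at all heights.
\end{itemize}
\end{thm}

The dependence on the height is real, and every cutoff occurs.

\begin{thm}\label{thm:BB}
The Bestvina--Brady group of a finite connected flag complex $\Lambda$ is a duality group at height $n$ if and only if $\widetilde{K(n)}_*\Lambda=0$. Hence for every $h\geq1$ there is a finitely presented group of finite cohomological dimension which is a duality group exactly at the heights $n\leq h$.
\end{thm}

Recall that Kropholler's class $\HF$ \cite{Kro} is the smallest class that contains the finite groups and contains every group acting on a finite-dimensional contractible complex with cell stabilizers in the class. A group is in $\LHF$ if its finitely generated subgroups are in $\HF$. This covers all linear groups, all elementary amenable groups and all groups with finite-dimensional $\underline{E}G$.

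\begin{thm}\label{thm:HF}
For $G\in\LHF$ the following are equivalent.
\begin{itemize}
\item[(1)] $G$ is a duality group at all heights $n\geq1$.
\item[(2)] $G$ is a duality group at infinitely many heights.
\item[(3)] $G$ is of type $FP_\infty$ over $\F$ and has bounded $p$-torsion.
\end{itemize}
\end{thm}

An $\LHF$-group of type $FP_\infty$ over $\Z$ has finite subgroups of bounded order \cite{Kro}. So, for example, every linear group of type $FP_\infty$ is a duality group at all primes and heights. The implication (3)$\Rightarrow$(1) is false for arbitrary groups (Remark \ref{rem:F}).

\subsubsection*{Part II: Chromatic Euler characteristics}

We define $\chi^{E_n}_{\orb}(G)\in\pi_0E_n$ for every duality group at height $n$, without a model of $\underline{E}G$. It agrees with the invariant of \cite{HP} when $\underline{E}G$ is finite. We also use a $p$-adic version $\chi_p\in\Q_p$ of the classical orbifold Euler characteristic, which equals $\chi_{\orb}$ for groups with finite $\underline{E}G$ (Definition \ref{def:chi}). Let $G_{n,p}$ be the set of commuting $n$-tuples of elements of $p$-power order.

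\begin{thm}\label{thm:euler}
Let $G\in\LHF$ satisfy the conditions of Theorem \ref{thm:HF}, and let $n\geq1$. Then $G_{n,p}/G$ is finite, $\chi_p$ is defined for each centralizer below, and
\[
\chi^{E_n}_{\orb}(G)=\sum_{[g_1,\dots,g_n]\in G_{n,p}/G}\chi_p(C\langle g_1,\dots,g_n\rangle)\ \in\ \Z_p .
\]
\end{thm}

This applies, for instance, to the groups of Leary--Nucinkis \cite{LN} with infinitely many conjugacy classes of finite subgroups. We leave two questions open: whether Theorem \ref{thm:findim}(2) holds for all groups, and whether the $p$-adic integer of Theorem \ref{thm:euler} is always rational.

\subsubsection*{Conventions}
Spectra are $p$-local, and we fix the usual $K(n)$ with an $\mathbb{E}_1$-structure. A $G$-spectrum is an object of $\Fun(BG,\Sp)$, and $\map^G$ denotes the mapping spectrum there. We write $R[Y]=R\otimes\Sigma^\infty_+Y$ and $\widetilde{Y}=\cofib(\Ss[Y]\to\Ss)$. A direct system of groups is \emph{essentially trivial} if each term maps to zero in some later term.

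\part{Tate vanishing for arbitrary groups}

\section{Perfect modules and the norm map}\label{sec:perfect}

This section contains the formal implications of Theorem \ref{thm:main}. By \cite[Proposition 4.9]{HP}, the norm is an equivalence for all $X$ if and only if $(-)^{hG}\colon\Fun(BG,\mathcal{C})\to\mathcal{C}$ preserves colimits. The $\mathcal{C}$-linearity required there is automatic for us, since shifts of $\one$ generate $\mathcal{C}$ under colimits.

\begin{lem}\label{lem:test}
For either choice of $\mathcal{C}$, if the norm is an equivalence for $X=K(n)$, then $K(n)$ is perfect over $K(n)[G]$.
\end{lem}
\begin{proof}
We have $K(n)\simeq\colim_Y K(n)[Y]$, over the finite $G$-subcomplexes $Y\subset EG$. The source of the norm preserves this colimit, and a colimit of $K(n)$-modules in $\mathcal{C}$ is computed in spectra. By naturality, $1\in\pi_0K(n)^{hG}$ lifts to $\pi_0K(n)[Y]^{hG}$ for some $Y$. So $K(n)$ is a retract of the perfect module $K(n)[Y]$.
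\end{proof}

This gives (1)$\Rightarrow$(4) and (2)$\Rightarrow$(3)$\Rightarrow$(4). Greenlees and Sadofsky \cite{GS} prove (3) for finite groups. Inducing up, $K(n)[G/H]$ is perfect for every finite $H\leq G$.

A $K(n)[G]$-module has \emph{length} $\leq\ell$ if it is a retract of a module with an $\ell$-step filtration whose quotients are sums of shifts of $K(n)[G]$. This property is preserved by sums, induction and restriction, and length is subadditive in cofiber sequences. We will use the \emph{ghost lemma}: a composite of $\ell$ maps that are zero on homotopy groups is null if its source has length $\leq\ell$. It follows by induction on $\ell$; see \cite[Section 2.1]{Mat}.

Let $L=\cofib(\Ss[G]\to\Ss)$, with canonical map $a\colon\Ss\to L$. The underlying spectrum of $L$ is a sum of copies of $S^1$, and the underlying map of $a$ is null. Taking tensor powers gives fiber sequences
\[
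J_N\xrightarrow{\ \epsilon_N\ }\Ss\xrightarrow{\ a^N\ }L^N,\qquad J_N=\Ss[G^{*N}],
\]
where the join $G^{*N}$ is a free $G$-CW complex of dimension $N-1$. Finite $K(n)$-dimension implies that $K(n)$ has finite length. By the ghost lemma this implies $K(n)\otimes a^N=0$ for some $N$, which gives a section of $K(n)\otimes\epsilon_N$. So these three conditions are equivalent.

Recall Brown's criterion \cite[Theorem 2.2]{Bro87}, whose proof works over any ring. Let $X$ be an $\F$-acyclic $G$-CW complex with finite stabilizers, and let $Y$ run over its finite $G$-subcomplexes. Then $G$ is of type $FP_{m+1}$ over $\F$ if and only if $\{\widetilde H_i(Y;\F)\}$ is essentially trivial for all $i\leq m$. Here is a periodic analogue.

\begin{prop}\label{prop:brown}
Let $X$ and $Y$ be as above. Then $K(n)$ is perfect over $K(n)[G]$ if and only if $G$ has finite $K(n)$-dimension and $\{\widetilde{K(n)}_*Y\}$ is essentially trivial.
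\end{prop}
\begin{proof}
Suppose $K(n)$ is perfect. It is the colimit of the modules $K(n)\otimes J_N$, hence a retract of one of them. Each $K(n)\otimes\widetilde Y$ is perfect, and their colimit is $K(n)\otimes\widetilde X=0$. So each maps trivially to a later one.

Conversely, suppose $K(n)$ has length $\leq\ell$. Choose inclusions $Y_0\subset\dots\subset Y_\ell$ that are zero on reduced $K(n)$-homology. By the ghost lemma, $K(n)\to K(n)\otimes\widetilde Y_\ell$ is null. Thus $K(n)$ is a retract of the perfect module $K(n)[Y_\ell]$.
\end{proof}

Taking $X=EG$ proves (4)$\Leftrightarrow$(5).

\begin{lem}\label{lem:FPinf}
A group of type $FP_\infty$ over $\F$ is essentially $K(n)$-acyclic for all $n\geq1$.
\end{lem}
\begin{proof}
Let $Y_0\subset EG$ be finite and nonempty, of dimension $d$. Brown's criterion gives inclusions $Y_0\subset\dots\subset Y_{d+1}$ that are zero on reduced mod $p$ homology. Classes from $Y_0$ have Atiyah--Hirzebruch filtration $\leq d$, and each inclusion lowers the filtration.
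\end{proof}

\section{From $K(n)$-local to $T(n)$-local duality}\label{sec:telescopic}

We now prove that (4) implies (1) and (2). We use three known consequences of the nilpotence theorem.
\begin{itemize}
\item[(N1)] There is a function $f(q)=o(q)$ such that, for every connective spectrum $Z$, an element of $\pi_qZ$ vanishes if it is a composite of at least $f(q)$ maps that become null after tensoring with $MU$. This is due to Hopkins and Smith; see \cite[Proposition 3.28 and Theorem 3.30]{Mat}.
\item[(N2)] A $K(n)$-acyclic ring spectrum is $T(n)$-acyclic \cite[Lemma 2.3]{LMMT}.
\item[(N3)] Let $V$ be finite of type $n$, with $v_n$-self-map $v$. Then $L_nV$ lies in the thick tensor ideal of $\Sp$ generated by $K(n)$, and $MU\otimes V[v^{-1}]\simeq MU\otimes L_nV$.
\end{itemize}
The first part of (N3) holds because $L_n\Ss$ lies in the thick ideal generated by $E(n)$, by Hopkins--Ravenel, while $E(n)\otimes V$ lies in the thick subcategory generated by $K(n)$; see \cite[Chapter 8]{Rav} and \cite{HSt}. The second part is \cite[Theorem 7.5.2]{Rav}.

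Call a $G$-spectrum \emph{finite-dimensional free} if it lies in the thick subcategory generated by the $\Ss[\Delta]$, for free $G$-sets $\Delta$ of any cardinality. For the trivial group we just say \emph{finite-dimensional}.

\begin{lem}\label{lem:base}
Let $R$ be a spectrum whose homotopy groups are finitely generated over $\Z_{(p)}$. Let $C$ be finite-dimensional free, and let $Y$ be a $G$-spectrum with finite-dimensional underlying spectrum. Then
\[
R\otimes\map^G(C,Y)\to\map^G(C,R\otimes Y)
\]
is an equivalence.
\end{lem}
\begin{proof}
By exactness, first in $C$ and then in the underlying spectrum of $Y$, we reduce to the map $R\otimes\prod_I\bigoplus_J\Ss\to\prod_I\bigoplus_JR$. The group $A=\prod_I\bigoplus_J\Z_{(p)}$ is flat. By finite generation, $\pi_*\prod_I\bigoplus_JR=A\otimes\pi_*R$, and likewise for $\Ss$. The K\"unneth theorem gives the claim.
\end{proof}

\begin{con}
Let $u\colon A\to B$ be a map in a presentably symmetric monoidal stable $\infty$-category. View it as a decreasingly filtered object, equal to $B$ in degrees $\leq0$, to $A$ in degree $1$, and to zero above. Its $t$-th Day convolution power is the filtration of $\Phi^0_t(u)=B^{\otimes t}$ by
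\[
\Phi^s_t(u)=\colim_{S\subset\{1,\dots,t\},\ |S|\geq s}A^{\otimes S}\otimes B^{\otimes S^c},
\]
with quotients
\begin{equation}\label{eq:gr}
\Phi^s_t(u)/\Phi^{s+1}_t(u)\simeq\bigoplus_{|S|=s}A^{\otimes S}\otimes\cofib(u)^{\otimes S^c}.
\end{equation}
It is functorial in the arrow $u$, and $\Phi^s_t(u\otimes Y)\simeq\Phi^s_t(u)\otimes Y^{\otimes t}$.
\end{con}

\begin{lem}\label{lem:filtration}
Let $\iota\colon I\to\Ss$ be the fiber of the unit of $MU$. For $s\geq0$, the map $\Phi^{s+1}_t(\iota)\to\Phi^s_t(\iota)$ is null after tensoring with $MU$.
\end{lem}
\begin{proof}
The map $MU\otimes\iota$ of $MU$-modules is null, so it is a sum of arrows $(A\to0)\oplus(0\to B)$. Expand the $t$-th power of this sum in filtered $MU$-modules. The summand $(0\to B)^{\otimes t}$ vanishes in positive filtration. Every other summand has a tensor factor $(A\to0)$. That filtered object is concentrated in one degree, so its shift map is null. The shift map of a tensor product is the shift map of any one factor tensored with the others, so it is null too.
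\end{proof}

The next proposition is the heart of the argument. It compresses $J_{m+1}$ into $J_m$ at the cost of a $v_n$-self-map. The idea is to solve the problem in $MU$-theory on one fixed skeleton and then take tensor powers. The Adams--Novikov filtration of the obstruction then grows linearly, and so does its degree.

\begin{prop}\label{prop:compress}
Suppose $G$ has finite $K(n)$-dimension. Then there are an integer $m$, a finite spectrum $U$ of type $n$ and a $K(n)$-equivalence $w\colon\Sigma^eU\to U$ such that the map of $G$-spectra
\[
w\otimes(a^m\epsilon_{m+1})\colon\Sigma^eU\otimes J_{m+1}\to U\otimes L^m
\]
is null.
\end{prop}
\begin{proof}
\emph{Step 1: vanishing in $MU$-theory on a fixed skeleton.} Choose $N_0\geq1$ with $K(n)\otimes a^{N_0}=0$. Choose $V$ of type $n$ with cells in dimensions $0,\dots,c$, and a $v_n$-self-map $v\colon\Sigma^dV\to V$ with $d>0$. By (N3), the spectrum $A=MU\otimes V^\vee\otimes V[v^{-1}]$ lies in the thick ideal generated by $K(n)$. So there is an $\ell\geq1$ such that any composite of $\ell$ maps killed by $K(n)\otimes-$ is killed by $A\otimes-$.

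Put $N=\ell N_0$ and $Z_j=\map^G(J_{2N},L^j)$. By Lemma \ref{lem:base}, the maps $a^{N_0}\colon Z_j\to Z_{j+N_0}$ are null after tensoring with $K(n)$. Hence $Z_0\to Z_N$ is null after tensoring with $A$, and $a^N\epsilon_{2N}\in\pi_0Z_N$ has zero image in $\pi_0(A\otimes Z_N)$. After replacing $v$ by a power, the composite
\[
\Sigma^dV\otimes J_{2N}\xrightarrow{v\otimes(a^N\epsilon_{2N})}V\otimes L^N\to MU\otimes V\otimes L^N
\]
is therefore null. We obtain a commutative square of $G$-spectra
\[
\xymatrix{
\Sigma^dV\otimes J_{2N}\ar[r]\ar[d]_{1\otimes\epsilon_{2N}} & I\otimes V\otimes L^N\ar[d]^{\iota\otimes1}\\
\Sigma^dV\ar[r]^-{v\otimes a^N} & V\otimes L^N.}
\]
The numbers $c$, $d$ and $N$ are now fixed.

\emph{Step 2: tensor powers.} For $s\geq1$ put
\[
t=2s,\qquad m=Nt,\qquad U=V^{\otimes t},\qquad w=v^{\otimes t},\qquad e=dt.
\]
Applying $\Phi^s_t\to\Phi^0_t$ to the vertical arrows gives a commutative square
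\[
\xymatrix{
\Sigma^eU\otimes\Phi^s_t(\epsilon_{2N})\ar[r]\ar[d] & \Phi^s_t(\iota)\otimes U\otimes L^m\ar[d]\\
\Sigma^eU\ar[r]^-{w\otimes a^m} & U\otimes L^m.}
\]
By \eqref{eq:gr}, the cofiber of $\Phi^s_t(\epsilon_{2N})\to\Ss$ is built from tensor products of connective objects with at least $s+1$ factors $L^{2N}$. It is therefore $(m+2N)$-connective. Since $J_{m+1}$ has free cells of dimension $\leq m$, the map $\epsilon_{m+1}$ lifts to $\Phi^s_t(\epsilon_{2N})$. So the map in the statement factors through the right vertical arrow.

Its source $\Sigma^eU\otimes J_{m+1}$ has free cells of dimension at most
\[
q=2s(c+d+N).
\]
The spectrum $\Phi^s_t(\iota)$ is connective and of finite type; let $F$ be a finite $q$-skeleton. As $U\otimes L^m$ is connective, our map factors further through $F\otimes U\otimes L^m\to U\otimes L^m$.

The map $F\to\Ss$ is an element of $\pi_q$ of the connective spectrum $\Sigma^qF^\vee$. By Lemma \ref{lem:filtration}, it is a composite of $s$ maps that are null after tensoring with $MU$. Since $q/s$ is constant, we have $s\geq f(q)$ for large $s$. For such $s$ the map $F\to\Ss$ is null by (N1).
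\end{proof}

\begin{prop}\label{prop:model}
If $G$ has finite $K(n)$-dimension, there is a $T(n)$-equivalence of $G$-spectra $C\to W$, where $C$ is finite-dimensional free and $W$ is a finite spectrum of type $n$ with trivial action.
\end{prop}
\begin{proof}
By Proposition \ref{prop:compress}, the map $w\otimes a^m$ extends along $1\otimes a^{m+1}$ to a map $\Sigma^eU\otimes L^{m+1}\to U\otimes L^m$. Precomposing with $a\colon L^m\to L^{m+1}$ gives a map $h\colon\Sigma^eU\otimes L^m\to U\otimes L^m$. Its underlying map is null, and $h\circ(1\otimes a^m)=w\otimes a^m$. With $z=w\otimes1-h$ we get a commutative square
\[
\xymatrix{
\Sigma^eU\ar[r]^-0\ar[d]_{1\otimes a^m} & U\ar[d]^{1\otimes a^m}\\
\Sigma^eU\otimes L^m\ar[r]^-z & U\otimes L^m.}
\]
Let $W=U\oplus\Sigma^{e+1}U$, and let $C$ be the fiber of the induced map $W\to\cofib(z)$. Then $C$ is the cofiber of a map $\Sigma^eU\otimes J_m\to U\otimes J_m$, so it is finite-dimensional free. The underlying spectrum of $\cofib(z)$ is $\cofib(w)\otimes L^m$. This is $T(n)$-acyclic because $\cofib(w)$ is finite and $K(n)$-acyclic.
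\end{proof}

\begin{proof}[Proof that (4) implies (1) and (2)]
Assume (4). Then $G$ has finite $K(n)$-dimension, so we may take $C\to W$ as above. For a $G$-spectrum $Y$, put
\[
Q(Y)=\cofib\bigl(\map^G(C,\Ss[G])\otimes_{\Ss[G]}Y\to\map^G(C,Y)\bigr).
\]
The first term is the colimit of $\map^G(C,Y')$ over the compact $G$-spectra $Y'$ mapping to $Y$. Thus $Q(Y)$ is the mapping spectrum from $C$ to $Y$ in the Verdier quotient by the compact objects \cite[Theorem I.3.3]{NS}. In particular $Q(C)$ is a ring spectrum, and every $Q(Y)$ is a module over it.

By Lemma \ref{lem:base}, $K(n)\otimes Q(C)$ is the cofiber of the assembly map
\[
\map^G(C,K(n)[G])\otimes_{\Ss[G]}C\to\map^G(C,K(n)\otimes C).
\]
The module $K(n)\otimes C\simeq K(n)\otimes W$ is a finite sum of shifts of $K(n)$, hence perfect. So $\map^G(C,K(n)\otimes-)$ preserves colimits, and this assembly map is an equivalence. By (N2) the ring $Q(C)$ is $T(n)$-acyclic, and hence so is every $Q(Y)$.

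For either choice of $\mathcal{C}$ and for $Y\in\Fun(BG,\mathcal{C})$, we obtain natural equivalences
\[
L_{\mathcal{C}}\bigl(\map^G(C,\Ss[G])\otimes_{\Ss[G]}Y\bigr)\simeq\map^G(C,Y)\simeq W^\vee\otimes Y^{hG}.
\]
The left side preserves colimits in $Y$. The functor $W^\vee\otimes-$ on $\mathcal{C}$ is conservative and preserves colimits. Hence $(-)^{hG}$ preserves colimits.
\end{proof}

\begin{rem}\label{rem:spaces}
For $n\geq2$, the implication (2)$\Rightarrow$(1) fails if $BG$ is replaced by a general space. By \cite{BHLS} there is a nonzero $K(n)$-acyclic $Z\in\Sp_{T(n)}$. By \cite{Bou01} it is $T(n)$-equivalent to $\Sigma^\infty Y$ for a space $Y$. Put $B=\Sigma^2Y$. The James splitting shows that $\Omega B$ is $K(n)$-acyclic, so $\Fun(B,\Sp_{K(n)})\simeq\Sp_{K(n)}$ and (2) holds. If (1) held, the constant system $T(n)$ would be compact, and so would its colimit $T(n)[B]$. Then $T(n)\otimes Z$ would be a nonzero compact object of $\Sp_{T(n)}$ with $K(n)$-acyclic endomorphism ring, contradicting (N2).
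\end{rem}

\section{Finiteness properties of duality groups}

The two propositions of this section complete the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:torsion}
A group of finite $K(n)$-dimension has bounded $p$-torsion.
\end{prop}
\begin{proof}
Suppose $K(n)$ has length $\leq\ell$. For any $H\leq G$, the ghost lemma shows that all products of $\ell$ elements of $\widetilde{K(n)}{}^*(BH)$ vanish. Now $K(n)^*(B\Z/p^r)=K(n)^*[x]/x^{p^{nr}}$. Together with the K\"unneth theorem, this bounds the exponents and ranks of the finite abelian $p$-subgroups. So their orders are at most some $b$. Every finite $p$-group has a self-centralizing normal abelian subgroup, so finite $p$-subgroups of $G$ have order at most $b\cdot b!$.
\end{proof}

\begin{rem}\label{rem:F}
The same argument bounds the ranks of free abelian subgroups. Thus Thompson's group $F$, which is torsion-free of type $FP_\infty$ and contains every $\Z^r$, is not a duality group at any height.
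\end{rem}

Bousfield \cite{Bou82} showed that a $K(n)$-acyclic space has no reduced mod $p$ homology in degrees $\leq n$. We need a version of this for direct systems.

\begin{prop}\label{prop:FP}
An essentially $K(n)$-acyclic group is of type $FP_{n+1}$ over $\F$.
\end{prop}
\begin{proof}
\emph{Step 1: a test space.} Realize a large suspension of a generalized Moore spectrum of type $n+1$ by a finite pointed complex $W$. We may assume that $W$ is a double suspension whose identity map has $p$-power order, that its lowest cells have dimension $r$, and that $H_r(W;\Z)=\Z/p$. Burklund \cite[Theorem 1.3]{Bur} proves that for all $n$ and $r$, some generalized Moore spectrum $M$ of type $n$ is an $\mathbb{E}_r$-ring. Put
\[
A=K(\Z/p,n),\qquad R=(L_nM)[A],\qquad B=B^r\mathrm{GL}_1R,\qquad Z=\Map_*(W,B).
\]
By (N3), $R$ lies in the thick ideal generated by $K(n)$. The groups $\pi_jZ$ are abelian and killed by a power of $p$. They vanish for $j\geq r$, since then $\pi_jZ$ is in bijection with $\widetilde R^0(\Sigma^{j-r}W)=0$.

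The $\mathbb{E}_r$-map $A\to\mathrm{GL}_1R$ deloops to a map $\phi\colon K(\Z/p,n+r)\to B$. If $\phi$ were null, then $\Sigma^\infty A\to R$ would be null. So would its $M$-linear extension $M\otimes\Sigma^\infty A\to R$. That map is injective on $K(n)$-homology, and $\widetilde{K(n)}_*A\neq0$ by Ravenel--Wilson \cite{RW}. Hence $\phi$ is essential.

The space $K(\Z/p,n+r)$ is a retract of the infinite symmetric product of $\Sigma^nW$, which is built from $\Sigma^nW$ by pointed homotopy colimits \cite[Chapter 4.A]{Far}. So $\Omega^nZ=\Map_*(\Sigma^nW,B)$ is not contractible. Therefore $Z$ has a top nonzero homotopy group $\pi=\pi_tZ$, with $t\geq n$.

\emph{Step 2: induction on the degree.} Let $Y$ run over the connected finite $G$-subcomplexes of $EG$ containing a fixed base vertex. These are cofinal, because the hypothesis implies that the orbit of the base vertex lies in one component of a finite $G$-subcomplex. Call an inverse system of pointed sets \emph{pro-trivial} if each term receives a constant transition map. The middle term of a three-term exact sequence is pro-trivial if the outer terms are.

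The reduced cohomology of $Y$ is pro-trivial with coefficients in any $K(n)$-module, hence with coefficients in $R$. For $i\geq0$, filter $[Y,\Omega^iZ]=[\Sigma^iY\wedge W,B]$ by the cells of $W$. Each of the finitely many cells contributes a pointed set $[\Sigma^jY,\mathrm{GL}_1R]\cong\widetilde R^{-j}(Y)$ with $j\geq0$. So $[Y,\Omega^iZ]$ is pro-trivial.

We show by induction that $\widetilde H^m(Y;\F)$ is pro-trivial for $m\leq n$. This is clear for $m=0$. Let $1\leq m\leq n$. In degrees below $m$, reduced cohomology is then pro-trivial with any coefficients killed by a power of $p$. Let $Z'$ be the $(m-1)$-st Postnikov truncation of $\Omega^{t-m}Z$. In the exact sequence
\[
[Y,\Omega Z']\to\widetilde H^m(Y;\pi)\to[Y,\Omega^{t-m}Z]
\]
both outer terms are pro-trivial, the first by induction up its Postnikov tower. Now choose an embedding $\F\subset\pi$. The exact sequence
\[
\widetilde H^{m-1}(Y;\pi/\F)\to\widetilde H^m(Y;\F)\to\widetilde H^m(Y;\pi)
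\]
completes the induction. Dually, $\{\widetilde H_m(Y;\F)\}$ is essentially trivial for $m\leq n$, and Brown's criterion applies.
\end{proof}

\section{Finite-dimensional groups and examples}

\begin{proof}[Proof of Theorem \ref{thm:findim}]
Let $X$ be the given complex.

(1) By Theorem \ref{thm:main}, it suffices to show that bounded $p$-torsion implies finite $K(n)$-dimension. Let $H\leq G$ be finite, with Sylow $p$-subgroup $P$. By the transfer, $K(n)$ is a retract of $K(n)[H/P]$ over $K(n)[H]$. Only finitely many isomorphism types of $P$ occur, and $K(n)$ has finite length over each $K(n)[P]$. So the modules $K(n)[G/H]$ have length at most some fixed $\ell$. Then $K(n)\simeq K(n)[X]$ has length at most $(d+1)\ell$.

(2) Let $Y$ run over the nonempty finite $G$-subcomplexes of $X$. For a set $I$, put $Z_I=\colim_Y\prod_I\widetilde Y$. Lemma \ref{lem:base} for the trivial group gives
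\[
R_*Z_I=\colim_Y\prod_IR_*\widetilde Y\qquad\text{for }R=K(m),\ H\F,\ H\Z_{(p)}.
\]
So $\{R_*\widetilde Y\}$ is essentially trivial if and only if every $Z_I$ is $R$-acyclic. Also, $Z_I$ is connective, with integral and mod $p$ homology concentrated in degrees $1,\dots,d+1$. By Freudenthal's theorem some suspension of $Z_I$ is the suspension spectrum of a space. Bousfield \cite{Bou99} proves that a $K(n)$-acyclic space is $K(m)$-acyclic for $1\leq m\leq n$. Since $G$ has finite $K(m)$-dimension by the proof of (1), Proposition \ref{prop:brown} gives the claim.

(3) If $2p^n-1>d$, the Atiyah--Hirzebruch spectral sequence for $K(n)_*Z_I$ collapses for degree reasons. So each $Z_I$ is $\F$-acyclic, and $G$ is of type $FP_\infty$ over $\F$ by Brown's criterion. Now apply Lemma \ref{lem:FPinf} and (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BB}]
We use the Morse theory of \cite{BB}. The Bestvina--Brady group $G$ acts freely on the contractible cube complex $X$ of the right-angled Artin group of $\Lambda$, preserving a height function $f\colon X\to\mathbb{R}$. After subdivision, the subspaces $X_t=f^{-1}[-t,t]$, $t\in\mathbb{N}$, are cofinal among the finite $G$-subcomplexes.

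All ascending and descending links are copies of $\Lambda$. For a vertex $x$ with $f(x)>t$, the descending orthants of the sheets through $x$ form a cone on $\Lambda$ with apex $x$ and base at height $t$. The case $f(x)<-t$ is symmetric. These cones define a map
\[
\bigvee_{|f(x)|>t}\Sigma\Lambda\to X/X_t\simeq\Sigma X_t .
\]
Filter both sides by $|f|$. By the Morse lemma the map is an equivalence on filtration quotients, so it is a stable equivalence. Under it, $X/X_t\to X/X_{t'}$ is the projection onto the summands with $|f(x)|>t'$. So $G$ is essentially $K(n)$-acyclic if and only if $\widetilde{K(n)}_*\Lambda=0$, and Theorem \ref{thm:findim}(1) applies.

For the last assertion, let $\Lambda$ be a flag triangulation of a simply connected finite complex of type $h+1$, which exists by \cite{Mit}. Then $G$ is finitely presented by \cite{BB}.
\end{proof}

\section{Groups in Kropholler's hierarchy}

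The following is a $p$-primary version of the theorem of Kropholler--Mislin \cite{KM}, which assumes type $FP_\infty$ over $\Z$. The proof adapts their methods and those of Cornick--Kropholler \cite{CK}. Let $\mathcal{O}$ be the category of orbits $G/P$ with $P$ a finite $p$-group. A \emph{Bredon module} is a presheaf of $\F$-vector spaces on $\mathcal{O}$, and $\underline{\F}$ is the constant one.

\begin{prop}\label{prop:KM}
Let $G\in\HF$ be of type $FP_\infty$ over $\F$, with finite $p$-subgroups of order at most $p^m$. Then there is a finite-dimensional $G$-CW complex $X$ whose stabilizers are finite $p$-groups, such that $X^P$ is $\F$-acyclic for every finite $p$-subgroup $P$.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $B$ be the ring of all functions $G\to\F$. We claim that $d=\pd_{\F G}B$ is finite. For a module $M$, let $\widehat H^*(M)$ be the cohomology of the cofiber of
\[
\mathrm{RHom}_G(\F,\F G)\otimes^L_{\F G}M\to\mathrm{RHom}_G(\F,M).
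\]
By the $FP_\infty$ hypothesis, $\widehat H^*$ commutes with direct sums. In particular it vanishes on free modules.

We show $\widehat H^*(B\otimes\F[G/H])=0$ for all $H\leq G$, by induction on the level of $H$ in the hierarchy defining $\HF$. For finite $H$ the module is free. Otherwise $H$ acts on a finite-dimensional contractible complex with stabilizers of lower level. This gives a finite resolution by sums of modules already treated.

Taking $H=G$, the unit $\F\to B$ factors in the derived category through a perfect complex $F$. Using the multiplication of $B$, we see that $B$ is a retract of $F\otimes B$. This is a bounded complex of projectives, which proves the claim.

\emph{Step 2.} Let $P$ be a finite $p$-subgroup, and let $P\leq H\leq N(P)$. We claim that an $\F[H/P]$-module $M$ that is projective over all finite subgroups has $\pd M\leq d$.

A projective resolution of $B$ splits over $P$. Taking $P$-invariants shows that $B^P$ has projective dimension $\leq d$ over $H/P$, and hence so does $M\otimes B^P$. If $\pd M=j$ is finite, the exact sequence
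\[
0\to M\to M\otimes B^P\to M\otimes(B^P/\F)\to0
\]
gives $j\leq\max(d,j-1)$, so $j\leq d$. It remains to prove finiteness, which we do by induction on the level of $H$. The finite case is clear. Otherwise let $H$ act on a finite-dimensional contractible complex $Z$ with stabilizers $H_\sigma$ of lower level. By Smith theory $Z^P$ is $\F$-acyclic. So $M\otimes C_*(Z^P)$ is a finite resolution of $M$ by sums of modules induced from the groups $H_\sigma/P$. By induction these have projective dimension $\leq d$.

\emph{Step 3.} We claim that $\pd\underline{\F}\leq m+d$. Let $Y$ be the classifying space for the family of finite $p$-subgroups. Its cellular chains form a free resolution of $\underline{\F}$, which has a finite filtration by the order of the stabilizers. The quotients are sums of complexes induced from the free $\F[WP]$-complexes
\[
D_P=C_*(Y^P,Y^{>P}),\qquad WP=N(P)/P,
\]
where $Y^{>P}$ consists of the points with stabilizer strictly containing $P$. So it suffices to show that each $D_P$ is equivalent to a complex of projectives in degrees $0,\dots,m+d$.

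A proper subgroup of a finite $p$-group is properly contained in its normalizer, so $Y^{>P}$ is the singular set of the $WP$-space $Y^P$. Let $\mathcal{S}$ be the poset of nontrivial finite $p$-subgroups of $WP$; its dimension is less than $m$. The projections from $\operatorname{hocolim}_{Q\in\mathcal{S}^{\mathrm{op}}}(Y^P)^Q$ to $Y^{>P}$ and to $|\mathcal{S}|$ are equivariant and are homotopy equivalences. Thus $D_P\simeq\Sigma\widetilde C_*(\mathcal{S})$.

For $Q\in\mathcal{S}$, the fixed poset $\mathcal{S}^Q$ is contractible via $Q'\leq Q'Q\geq Q$. The same holds for the nontrivial subgroups of $Q$, so the singular set of $Q$ on $|\mathcal{S}|$ is contractible. Over $Q$, the complex $D_P$ is therefore equivalent to a free complex in degrees $\leq m$. It follows that $D_P$ has no homology above degree $m$, and that the cokernel of $(D_P)_{m+1}\to(D_P)_m$ is projective over all finite $p$-subgroups of $WP$. It is then projective over all finite subgroups, and Step 2 proves the claim.

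\emph{Step 4.} Let $Y'$ be the $e$-skeleton of $Y$, with $e=\max(m+d,2)$. The Bredon module $G/P\mapsto H_e((Y')^P;\F)$ is projective by Step 3. By the Eilenberg swindle we can make it free by attaching $e$-cells along trivial maps. The fixed sets are $(e-1)$-connected, so a basis is represented by maps from $G$-spaces $G/P\times S^e$. Attaching $(e+1)$-cells along these maps gives $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HF}]
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{thm:main}. If (3) holds, then $G$ is finitely generated and so lies in $\HF$. Proposition \ref{prop:KM}, Lemma \ref{lem:FPinf} and Theorem \ref{thm:findim}(1) now give (1).
\end{proof}

\part{Chromatic Euler characteristics}

\section{Traces and the centralizer formula}

The definition in \cite{HP} uses a fundamental class built from the cells of a finite $\underline{E}G$. We use a Hattori--Stallings trace instead, following the algebraic approach to Euler characteristics in \cite{Bas}. See \cite{CCRY} for such traces in the setting of local systems. In this section $\mathcal{C}=\Sp_{K(n)}$.

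\begin{con}
Call $M\in\Fun(BG,\mathcal{C})$ \emph{atomic} if $\map^G(M,-)$ preserves colimits as a functor to $\mathcal{C}$. In that case $\map^G(M,M')\simeq(M^*\otimes M')_{hG}$, where $M^*=\map^G(M,\one[G])$. The canonical map $\one[G]\to\prod_G\one$ induces a map $M^*\to\map(M,\one)$. Evaluation then gives
\[
\tau\colon\map^G(M,M)\simeq(M^*\otimes M)_{hG}\to\one_{hG}\xrightarrow{\nabla}\one\to E_n .
\]
This is the Hattori--Stallings trace, with values in $\one[\Map(S^1,BG)]$, followed by projection to the component of constant loops and augmentation. Hence $\tau(fg)=\tau(gf)$, and $\tau$ is additive on endomorphisms of cofiber sequences.
\end{con}

\begin{defn}\label{def:chi}
If $G$ is a duality group at height $n$, then $\one$ is atomic, and we set
\[
\chi^{E_n}_{\orb}(G)=\tau(\mathrm{id}_{\one})\in\pi_0E_n .
\]
For any group $C$, the coefficient of the identity element is a $\Q_p$-valued trace on the ring $\Z[C]^\wedge_p[1/p]$. If the trivial module $\Q_p$ is perfect over this ring, let $\chi_p(C)$ be the resulting trace of its identity map.
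\end{defn}

If $C$ has a finite $\underline{E}C$, the completed cellular chains give $\chi_p(C)=\sum_\sigma(-1)^{\dim\sigma}/|C_\sigma|=\chi_{\orb}(C)$, where $\sigma$ runs over the orbits of cells.

\begin{lem}\label{lem:orbit}
Let $H\leq G$ be finite, and let $w\in N(H)/H$ act on $M=\one[G/H]$. Then $\tau(w)=|H_{n,p}|/|H|$ if $w=1$, and $\tau(w)=0$ otherwise.
\end{lem}
\begin{proof}
The functor $(-)^{hH}$ preserves colimits. So $M$ is atomic, and $M^*=\one[G]^{hH}$ is induced from $\one[H]^{hH}\simeq\one$. Under this identification, the equivalence $(M^*\otimes M)_{hG}\simeq\map^G(M,M)$ is the norm $M_{hH}\to M^{hH}$. The map $M^*\to\map(M,\one)$ is the canonical map $\bigoplus_{G/H}\one\to\prod_{G/H}\one$.

Let $\mathrm{pr}\colon M\to\one$ be the $H$-equivariant projection onto the identity coset. For $f\in\pi_0M^{hH}$, naturality of the norm shows that $\tau(f)$ is the image of $\nabla\,\mathrm{Nm}_{BH}^{-1}(\mathrm{pr}\circ f)$ in $\pi_0E_n$. For $f=w\neq1$ we have $\mathrm{pr}\circ f=0$. For $f=1$ we get the $E_n$-cardinality of $BH$, which is $|H_{n,p}|/|H|$ by \cite[Proposition 6.6]{HP}.
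\end{proof}

When $\underline{E}G$ is finite, additivity now gives the cell formula of \cite[Corollary 6.7]{HP}. So Definition \ref{def:chi} extends the definition given there.

Let $\mathcal{A}$ be the $\infty$-category of presheaves of $p$-complete spectra on $\mathcal{O}$. Let $\Ss_p\in\mathcal{A}$ be the constant presheaf on the $p$-complete sphere. A \emph{$j$-cell} is an object $\Sigma^j\Ss_p[G/P]$, the shifted and completed suspension spectrum of a representable presheaf. The next proposition is our substitute for a finite $\underline{E}G$. Its proof combines Wall's cell-attachment argument with Smith theory; compare \cite[Section IX.13]{Bro82} and \cite{Ham} for virtually torsion-free groups.

\begin{prop}\label{prop:dominated}
For $G$ as in Theorem \ref{thm:euler}, $\Ss_p$ is a retract of an object $F\in\mathcal{A}$ built from finitely many cells, attached in order of dimension.
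\end{prop}
\begin{proof}
Take $X$ as in Proposition \ref{prop:KM}, and let $d$ be its dimension. Let $Y$ run over its finite $G$-subcomplexes, and use $\F$-coefficients. We claim that each $Y$ lies in some $Y'$ such that $\widetilde H_*(Y^P)\to\widetilde H_*((Y')^P)$ is zero for all finite $p$-subgroups $P$ at once.

We prove this for all $P$ with $|P|\leq p^j$, by induction on $j$. The case $j=0$ is Brown's criterion. For the inductive step, choose inclusions $Y=Y_0\subset\dots\subset Y_{d+2}$ that work for $j-1$. Let $1<|P|\leq p^j$, and let $Q$ be normal of index $p$ in $P$. The Tate cohomology of $P/Q$ with coefficients in $\widetilde C_*(Y^Q)$ has a natural filtration with $d+2$ quotients. These are subquotients of $\widehat H^*(P/Q;\widetilde H_i(Y^Q))$ for $-1\leq i\leq d$. So $Y_0\to Y_{d+2}$ induces zero on this Tate cohomology. By the localization theorem it is naturally isomorphic to $\widehat H^*(P/Q)\otimes\widetilde H_*(Y^P)$. This completes the induction, and the claim follows from bounded $p$-torsion.

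The Bredon module $\underline{\F}$ has projective dimension $\leq d$. By the claim and the ghost lemma, $\underline{\F}\to\cofib(C_*(Y)\to\underline{\F})$ is null for some $Y$. So $\underline{\F}$ is a perfect complex of Bredon modules.

We now construct $F_j\to\Ss_p$ with finitely many cells of dimension $\leq j$ and with $(j+1)$-connective cofiber $Q_j$. Start from $F_{-1}=0$. Given $F_{j-1}$, the complex $\F\otimes Q_{j-1}$ is perfect, so its lowest homology $\pi_jQ_{j-1}/p$ is finitely generated. Attach $j$-cells along lifts of a finite set of generators. The new cofiber is $p$-complete and $j$-connective with trivial mod $p$ homology in degree $j$, so it is $(j+1)$-connective.

Finally, $\Ss_p\simeq\Ss_p[X]$ is built from cells of dimension $\leq d$. So $\Ss_p\to Q_d$ is null, and we take $F=F_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $\sigma$ run over the cells of $F$, with dimensions $d_\sigma$ and orbits $G/P_\sigma$. For a finite $p$-subgroup $A$ we have $F(G/A)\neq0$, so $A$ is subconjugate to some $P_\sigma$. Hence $G_{n,p}/G$ is finite.

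By cellular approximation, the idempotent $h\colon F\to\Ss_p\to F$ can be made to preserve skeleta. Its diagonal entry at $\sigma$ is an element $h_\sigma\in\Z[WP_\sigma]^\wedge_p$. Let $c_\sigma\in\Z_p$ be the coefficient of the identity in $h_\sigma$. We will use that a homomorphism from $\Z[WP]^\wedge_p$ to a $p$-adically separated group is determined by its values on $WP$.

First evaluate at $G/1$ and $K(n)$-localize. By cyclicity, additivity and Lemma \ref{lem:orbit},
\begin{equation}\label{eq:quillen}
\chi^{E_n}_{\orb}(G)=\tau(h)=\sum_\sigma(-1)^{d_\sigma}c_\sigma\frac{|(P_\sigma)_{n,p}|}{|P_\sigma|}.
\end{equation}
By Burnside's lemma each fraction is the number of conjugacy classes of commuting $(n-1)$-tuples in $P_\sigma$. So the sum lies in $\Z_p$.

Next let $\alpha\in G_{n,p}$ generate the subgroup $A$, with centralizer $C$. Evaluate at $G/A$, take $p$-completed integral chains and invert $p$. This is an exact functor from $\mathcal{A}$ to the derived category of $\Z[C]^\wedge_p[1/p]$. It sends $\Ss_p$ to $\Q_p$, and $\Ss_p[G/P]$ to $\Z[(G/P)^A]^\wedge_p[1/p]$. The $C$-set $(G/P)^A$ has finitely many orbits and finite stabilizers $C_x$, so the latter module is finitely generated projective. Thus $\Q_p$ is perfect and $\chi_p(C)$ is defined.

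The trace of the identity of this projective module is $\sum_{[x]}1/|C_x|$, summed over the orbits. The trace of any $1\neq w\in WP$ is zero, because $w$ has no fixed point on $G/P$. All traces of elements of $\Z[WP]^\wedge_p$ lie in the separated group $|P|^{-1}\Z_p$. As before we obtain
\begin{equation}\label{eq:cent}
\chi_p(C)=\sum_\sigma(-1)^{d_\sigma}c_\sigma\sum_{[x]\in C\backslash(G/P_\sigma)^A}\frac1{|C_x|}.
\end{equation}

We finish with the count used in \cite[Theorem 6.9]{HP}. The action groupoid of $G$ on pairs $(\alpha,x)$, with $x\in G/P$ fixed by $\alpha$, is equivalent to the action groupoid of $P$ on $P_{n,p}$. So the inner sums in \eqref{eq:cent}, added over $[\alpha]\in G_{n,p}/G$, give $|(P_\sigma)_{n,p}|/|P_\sigma|$. Comparing with \eqref{eq:quillen} proves the formula.
\end{proof}

\end{document}
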